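\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Sobolev functions are operator Sobolev:\\ multiple operator integrals with unbounded symbols}
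\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Potapov--Skripka--Sukochev estimate for the $n^{\text{th}}$ derivative of an operator function requires the $n^{\text{th}}$ derivative of the scalar function to be bounded. We develop a theory in which that derivative need only belong to $L^p$. For $n\geq1$, $1<p<\infty$, and selfadjoint $A$ and $V$ in any semifinite von Neumann algebra, we prove
\[
\int_{\R}\Big\|\frac{d^n}{dt^n}f(A+tV)\Big\|_p^p\,dt\leq C_{n,p}\,\tau\big(|V|^{np-1}\big)\int_{\R}|f^{(n)}(x)|^p\,dx .
\]
No sign condition is imposed on $V$. We also prove the noncommutative version of Bourdaud's composition theorem for bounded elements: if $m\geq2$, then every $f\in W^{m,p}_{\mathrm{loc}}(\R)$ with $f(0)=0$ acts on the bounded selfadjoint elements of the Sobolev space $W^{m,p}$ of any trace preserving action of $\R^d$. On quantum tori, this regularity is necessary as well.
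\end{abstract}
\tableofcontents

\section{Introduction}

Let $\cM\subseteq B(H)$ be a von Neumann algebra with a normal, faithful, semifinite trace $\tau$. The Hilbert space $H$ need not be separable. Write $\|\cdot\|_p$ for the norm of $L^p(\tau)$, and put $\cL^p(\tau):=L^p(\tau)\cap\cM$. Suppose that $A$ is a selfadjoint operator affiliated with $\cM$ and that $g=\int_\R\hat g(\xi)e^{i\xi\,\cdot}\,d\xi$ belongs to $C_c^\infty(\R)$. If $f^{(n)}=g$, then the \textbf{multiple operator integral} (MOI) of the divided difference $f^{[n]}$ is
\begin{equation}\label{eq.MOI}
T^A_{n,g}[X_1,\ldots,X_n]=\int_\R\int_{\Delta_n}\hat g(\xi)\,e^{i\xi\theta_0A}X_1e^{i\xi\theta_1A}\cdots X_ne^{i\xi\theta_nA}\,d\theta\,d\xi ,
\end{equation}
where the standard simplex $\Delta_n$ has mass $1/n!$. These integrals compute derivatives of operator functions \cite{ACDS,Peller}: if $f\in C_c^\infty(\R)$ and $V=V^*\in\cM$, then
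\begin{equation}\label{eq.der}
\frac{d^n}{dt^n}f(A+tV)=n!\,T^{A+tV}_{n,f^{(n)}}[V,\ldots,V].
\end{equation}

Nikitopoulos \cite{Nik} showed that, for arbitrary $H$, a MOI may be computed from any separation of the variables of its symbol, and he bounded its $L^p$-norm by the integral projective norm of the symbol. For $1<p<\infty$, the theorems of Potapov--Sukochev \cite{PS} and Potapov--Skripka--Sukochev \cite{PSS} give the stronger bound
\begin{equation}\label{eq.PSS}
\big\|T^A_{n,g}[V,\ldots,V]\big\|_p\leq C_{n,p}\|g\|_\infty\|V\|_{np}^n .
\end{equation}
Scalar calculus, however, does not need $g$ to be bounded. For real numbers $a$ and $v$,
\begin{equation}\label{eq.scalar}
\int_\R\Big|\frac{d^n}{dt^n}f(a+tv)\Big|^p dt=|v|^{np-1}\|f^{(n)}\|_p^p .
\end{equation}
A nonlinear relative of this identity is Bourdaud's theorem \cite{Bourdaud}, by which, for $m\geq2$, a function $f$ with $f(0)=0$ acts on $W^{m,p}(\R^d)\cap L^\infty(\R^d)$ exactly when $f\in W^{m,p}_{\mathrm{loc}}(\R)$. This suggests three questions.
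\begin{enumerate}[label=(Q.\arabic*),leftmargin=3\parindent]
\item For which pairs $(A,V)$ is the MOI in \eqref{eq.PSS} controlled by $\|g\|_p$?
\item Does \eqref{eq.scalar} survive, as an inequality, for noncommuting operators?
\item Which functions act on noncommutative Sobolev spaces?
\end{enumerate}

The closest earlier results are the following. If $V\geq0$ has finite rank, the Birman--Solomyak spectral averaging formula \cite{BS} gives $\int_\R\Tr\frac{d}{dt}f(A+tV)\,dt=\operatorname{rank}(V)\int_\R f'$. This is a version of \eqref{eq.scalar} with $n=p=1$ and a trace in place of a norm. Differences $f(A+V)-f(A)$ with unbounded $f'$ were estimated by Aleksandrov--Peller \cite{AP} for H\"older functions, and by Frank--Pushnitski \cite{FP} under Kato smoothness assumptions. The recent $L^p$-differentiability theorems of \cite{CCGP} assume that $f^{(n)}$ is bounded and continuous. As for (Q.3), McDonald \cite{McD} showed that smooth functions act on Besov spaces over quantum Euclidean spaces. Chen--Hong \cite{CH} lowered the requirement to $f\in C^{\lfloor s\rfloor+1}$ for spaces of order $s>d/p$. Our answers are as follows.
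\begin{enumerate}[label=(A.\arabic*),leftmargin=3\parindent]
\item A Carleson-type condition on the spectral compressions of $V$ is necessary and sufficient when $n=1$. The same condition is sufficient for every $n$ (Theorem \ref{thm.MOI}).
\item It does, for all $n\geq1$ and $1<p<\infty$ (Theorem \ref{thm.avg}).
\item For $1<p<\infty$, the classical answer persists with no loss of regularity (Theorem \ref{thm.comp} and Corollary \ref{cor.torus}).
\end{enumerate}
We do not treat the exponent $p=1$ or fractional orders of smoothness.

\subsection{Main results}

\begin{nota}
A \textbf{packing} is a finite family $\cP$ of disjoint bounded intervals, and $|\cP|$ is their total length. Given $A$, we write
\[
P_I:=1_I(A)\quad\text{and}\quad E_\cP(x):=\sum_{I\in\cP}P_I\,x\,P_I .
\]
A \textbf{tower} is a sequence $(\cP_k)$ of packings, indexed by a finite interval of $\Z$, such that each interval of $\cP_{k+1}$ lies in an interval of $\cP_k$. When a tower is fixed, we put $E_k:=E_{\cP_k}$ and $V_k:=E_k(V)$. The constants implicit in $\lesssim$ and $\approx$ depend only on the exponents, the orders of differentiation, and the dimension $d$.
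\end{nota}

\begin{defi}[Carleson norm]
Let $1<q<\infty$, $\varrho:=\min\{q,2\}$, and $V=V^*\in\cL^q(\tau)$. The \textbf{Carleson norm} $[V]_{A,q}$ is the infimum of the constants $K$ such that, for every tower,
\[
\Big\|\Big(\sum_k|2^kV_k|^\varrho\Big)^{1/\varrho}\Big\|_q\leq K\Big(\sum_k2^{kq}|\cP_k|\Big)^{1/q}.
\]
\end{defi}

This inequality implies
\begin{equation}\label{eq.Carleson}
\|P_IVP_I\|_q^q\leq K^q|I|\quad\text{for all bounded intervals }I,
\end{equation}
and it is equivalent to \eqref{eq.Carleson} when $q\leq2$.

\begin{thm}[MOIs with unbounded symbols]\label{thm.MOI}
Let $n\geq1$, $1<p<\infty$, and $V=V^*\in\cL^{np}(\tau)$. Then
\[
\big\|T^A_{n,g}[V,\ldots,V]\big\|_p\lesssim[V]_{A,np}^n\,\|g\|_p\quad\text{for all }g\in C_c^\infty(\R).
\]
If $n=1$, then conversely $[V]_{A,p}\lesssim\sup\{\|T^A_{1,g}[V]\|_p:g\in C_c^\infty(\R),\ \|g\|_p\leq1\}$.
\end{thm}

When the Carleson norm is finite, the MOI therefore extends to all $g\in L^p(\R)$. The next two theorems rest on the fact that this norm is automatically finite when $V$ is the velocity of $A$.

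\begin{thm}[Spectral averaging for norms]\label{thm.avg}
Let $n\geq1$ and $1<p<\infty$. Let $A$ be a selfadjoint operator affiliated with $\cM$, and let $V=V^*\in\cM$ satisfy $\tau(|V|^{np-1})<\infty$. If $f\in W^{n,p}(\R)$, then $t\mapsto f(A+tV)$ has a weak $n^{\text{th}}$ derivative in $L^p(\R;L^p(\tau))$, and
\[
\int_\R\Big\|\frac{d^n}{dt^n}f(A+tV)\Big\|_p^p\,dt\lesssim\tau\big(|V|^{np-1}\big)\,\|f^{(n)}\|_p^p .
\]
\end{thm}

Here the weak derivative is the function $G$ such that $\frac{d^n}{dt^n}\tau(f(A+tV)x)=\tau(G(t)x)$ in the sense of distributions for every $x\in\cL^1(\tau)$. By \eqref{eq.scalar}, the two sides of the inequality are equal when $\cM$ is commutative.

Next, let $\alpha$ be a pointwise $\sigma$-weakly continuous action of $\R^d$ on $\cM$ by trace preserving automorphisms. It induces a strongly continuous isometric action on $L^p(\tau)$ for $p<\infty$. The \textbf{Sobolev space} $W^{m,p}(\alpha)$ consists of those $x\in L^p(\tau)$ for which $t\mapsto\alpha_t(x)\in L^p(\tau)$ is of class $C^m$. Its norm is $\sum_{|\gamma|\leq m}\|\partial^\gamma x\|_p$. Examples are the Sobolev spaces of quantum tori \cite{XXY}, of quantum Euclidean spaces, and of matrix valued functions on $\R^d$.

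\begin{thm}[Noncommutative composition theorem]\label{thm.comp}
Let $m\geq2$ and $1<p<\infty$. Suppose $a=a^*\in W^{m,p}(\alpha)\cap\cM$, $\|a\|\leq1$, and $f\in W^{m,p}(-1,1)$ satisfies $f(0)=0$. Then $f(a)\in W^{m,p}(\alpha)$, and
\[
\|f(a)\|_{W^{m,p}(\alpha)}\lesssim\|f\|_{W^{m,p}(-1,1)}\|a\|_{W^{m,p}(\alpha)} .
\]
\end{thm}

\begin{cor}[Symbolic calculus on quantum tori]\label{cor.torus}
Let $m\geq2$ and $1<p<\infty$. A continuous function $f\colon\R\to\C$ maps the bounded selfadjoint elements of $W^{m,p}(\mathbb{T}^d_\theta)$ into $W^{m,p}(\mathbb{T}^d_\theta)$ if and only if $f\in W^{m,p}_{\mathrm{loc}}(\R)$.
\end{cor}

\subsection{Discussion of the argument}

Classical spectral averaging uses the positivity of $V$. Our substitute is the commutator of the Hilbert transform in $t$ with multiplication by $A(t)$. Its kernel equals $A'(t)$ on the diagonal, and it is close to an operator of small rank when the path is smooth. On the other hand, its compression by $1_I(A(t))$ has norm at most $\pi|I|$. Bounding a trace by a rank times a norm then leads to \eqref{eq.Carleson}. For $q>2$, this is not enough.

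\begin{ex}
Let $q>2$, $A=\operatorname{diag}(0,4^{-1},\ldots,4^{-N})$, and $V=\sum_{k=1}^N4^{-k/q}(e_{0k}+e_{k0})$. Then \eqref{eq.Carleson} holds with $K\approx1$. If $g$ is a smoothed version of $x^{-1/q}1_{[4^{-N-1},1]}(x)$, then $\|g\|_q\approx N^{1/q}$, whereas $\|T^A_{1,g}[V]\|_q\approx N^{1/2}$.
\end{ex}

The obstruction is that a single vector interacts with many spectral scales. We show that this cannot persist along a smooth path. Roughly, the flow spreads a vector that interacts with a given scale over a subspace of a corresponding dimension, and a telescoping argument (Lemma \ref{lem.telescope}) shows that the same mass cannot be counted at many scales. Junge's noncommutative Doob inequality then gives the Carleson bound. This occupies Section \ref{sec.velocity}.

Theorem \ref{thm.MOI} is proved in Section \ref{sec.MOI}. For $n=1$, we adapt the imaginary power argument of \cite{PS}. For $n\geq2$, we split $g$ into bounded pieces along a sparse family of intervals. After randomization, the local parts of all the pieces are handled by one application of the Potapov--Skripka--Sukochev theorem. The remaining parts are handled by separation of variables.

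\section{Background}

\subsection{Singular values}

For a $\tau$-measurable operator $x$, put $\rk_s(x):=\tau(1_{(s,\infty)}(|x|))$ and $\rk x:=\rk_0(x)$. The singular value function is determined by the rule that $\mu_u(x)\leq s$ if and only if $\rk_s(x)\leq u$. We use the following consequences of \cite{FK}:
\begin{gather}
\mu_{\sum u_j}\Big(\sum x_j\Big)\leq\sum\mu_{u_j}(x_j),\qquad \|xy\|_2^2\leq\int_0^\infty\mu_u(x)^2\mu_u(y)^2\,du,\label{eq.mu}\\
\|x\|_1\leq\|x\|\rk(x-y)+\|y\|_1,\label{eq.ranknorm}\\
\int_{u+v}^\infty\mu_t(x+y)\,dt\leq\int_u^\infty\mu_t(x)\,dt+\int_v^\infty\mu_t(y)\,dt .\label{eq.tail}
\end{gather}
The last two follow from the identity $\int_u^\infty\mu_t(x)\,dt=\inf\{\|y\|_1:\rk(x-y)\leq u\}$, which holds after tensoring $\cM$ with $L^\infty[0,1]$. For each $u>0$, the quantity $\bar\mu_u(x):=u^{-1}\int_0^u\mu_t(x)\,dt$ is a norm. Hardy's inequality gives $\|\bar\mu(x)\|_r\lesssim\|x\|_r$ for $r>1$.

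\subsection{Martingale inequalities}

Let $1<r<\infty$, and let $(E_k)$ be a finite monotone sequence of trace preserving conditional expectations. Junge's Doob inequality and its dual \cite{Junge} state the following.
\begin{enumerate}[label=(D\arabic*),leftmargin=3\parindent]
\item If $0\leq h\in L^r(\tau)$, there is $\bar h\geq0$ with $E_k(h)\leq\bar h$ for all $k$ and $\|\bar h\|_r\lesssim\|h\|_r$.
\item If $y_k\geq0$, then $\|\sum_kE_k(y_k)\|_r\lesssim\|\sum_ky_k\|_r$.
\end{enumerate}
Both statements also hold for the maps $E_k$ of a tower. To see this, complete $\cP_k$ to the partition of $\R$ generated by all $\cP_j$ with $j\leq k$. The corresponding conditional expectations decrease, and they dominate $E_k$ on positive elements.

We also use the unconditionality of martingale differences in $L^r(\tau)$ \cite{PX97}. Finally, let $(\e_k)$ be independent random signs, and put $\|(x_k)\|_{r,\mathrm{row}}:=\|(\sum x_kx_k^*)^{1/2}\|_r$. Then (see \cite{PX03})
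\begin{equation}\label{eq.Kh}
\E\Big\|\sum\e_kx_k\Big\|_r\approx\|(x_k)\|_{r,\mathrm{row}}+\|(x_k^*)\|_{r,\mathrm{row}}\ \ (r\geq2),\qquad
\E\Big\|\sum\e_kx_k\Big\|_r\leq\Big(\sum\|x_k\|_r^r\Big)^{1/r}\ \ (r\leq2).
\end{equation}

\subsection{Multiple operator integrals}

Suppose $\varphi(x_0,\ldots,x_n)=\int\prod_j\beta_j(x_j,\sigma)\,\rho(d\sigma)$, where $\rho$ is a finite measure and the $\beta_j$ are measurable and bounded by one. The MOI of $\varphi$ is the weak$^*$ integral $\int\beta_0(A,\sigma)X_1\cdots X_n\beta_n(A,\sigma)\,\rho(d\sigma)$. By \cite{Nik}, it does not depend on the decomposition, and Minkowski's inequality holds for the $L^p$-norms of weak$^*$ integrals. We need two further results.

\begin{thm}[Peller \cite{Peller}]\label{thm.Peller}
Let $F$ be a Schwartz function with $\hat F$ supported in $[-2D,2D]$, and let $k\geq0$. Then $F^{[k]}$ has a decomposition as above with $\|\rho\|\lesssim D^k\|F\|_\infty$ and with every factor $\beta_j(\cdot,\sigma)$ having Lipschitz constant $\lesssim D$.
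\end{thm}

Without the last clause, this is Peller's bound for the integral projective norm of $F^{[k]}$ by the $B^k_{\infty,1}$ seminorm of $F$; the case $k=0$ is trivial. For the last clause, note that the Fourier transform of $F^{[k]}$ is supported in $[-2D,2D]^{k+1}$. We may therefore convolve each factor with $D\phi(D\,\cdot)$, where $\phi$ is a fixed Schwartz function whose Fourier multiplier equals one on $[-2,2]$, and then renormalize.

\begin{thm}[Potapov--Skripka--Sukochev {\cite[Theorem 5.3]{PSS}}]\label{thm.PSS}
If $1<p,p_1,\ldots,p_n<\infty$ and $\frac1p=\sum_j\frac1{p_j}$, then $\|T^A_{n,g}[X_1,\ldots,X_n]\|_p\lesssim\|g\|_\infty\prod_j\|X_j\|_{p_j}$.
\end{thm}

The semifinite formulation can be found in \cite[Section 2]{CCGP}. Separability is no restriction here. One compresses to the least projection that commutes with $A$ and dominates the left and right supports of the $X_j$; the algebra generated by the compressed operators has separable predual.

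\section{Carleson bounds for velocities}\label{sec.velocity}

Throughout this section, $1<q<\infty$. Put $q_0:=q-\epsilon$ and $q_1:=q+\epsilon$, where $\epsilon=\epsilon(q)>0$ is so small that $q_0>1$, and $q_0>2$ if $q>2$. The letters $s,\sigma,\lambda$ range over $2^\Z$. Call $N\colon2^\Z\to(0,\infty)$ \textbf{regular} if
\[
2^{q_0}N(s)\leq N(s/2)\leq2^{q_1}N(s)\quad\text{for all }s .
\]
Every nonzero $N_0\geq0$ with $\sum s^qN_0(s)<\infty$ has the regular majorant $N(s):=\sum_{j\in\Z}2^{jq-\epsilon|j|}N_0(2^js)$, and $\sum s^qN(s)\lesssim\sum s^qN_0(s)$.

\subsection{A criterion}

\begin{prop}[Criterion for a Carleson bound]\label{prop.crit}
Let $V=V^*\in\cL^q(\tau)$, and let $N$ be regular. Suppose that for each positive $h\in L^1(\tau)$ there are numbers $w_s(h)\geq0$ with $\sum_sw_s(h)\leq\tau(h)$ and the following property. For every $s$, every packing $\cP$, all contractions $x,z\in E_\cP(\cL^2(\tau))$, and every $x_0\in\cL^2(\tau)$ with $x_0x_0^*\leq h$,
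\begin{equation}\label{eq.key}
|\tau(z^*Vx)|\leq C_0\,s\Big(|\cP|N(s)+\|z\|_2\big(w_s(h)^{1/2}+\|x-x_0\|_2\big)\Big).
\end{equation}
Then $[V]_{A,q}^q\lesssim C_0^q\sum_ss^qN(s)$.
\end{prop}

\begin{proof}
Dividing $V$ by $C_0$, we may assume $C_0=1$. Fix a tower. Apply \eqref{eq.key} with $x=1_{(2s,\infty)}(|V_k|)$, $z=\operatorname{sgn}(V_k)x$, and $h=x_0=0$. This gives $2s\tau(x)\leq s(|\cP_k|N(s)+\tau(x))$, that is,
\begin{equation}\label{eq.dist}
\rk_{2s}(V_k)\leq|\cP_k|N(s).
\end{equation}
Hence $\|V_k\|_q^q\lesssim|\cP_k|\sum_ss^qN(s)$, which settles the case $q\leq2$.

Now let $q>2$ and $Q:=(\sum_k4^kV_k^2)^{1/2}$. Fix $\lambda$, and put $s_k:=2^{-k}\lambda$ and $t_k:=|\cP_k|N(s_k)$. We claim that there is $C_1=C_1(q)$ such that every projection $e$ of finite trace satisfies
\begin{equation}\label{eq.claim}
\tau(eQ^2)\leq C_1\lambda^2\Big(\tau(e)+\sum_kt_k\Big).
\end{equation}
Let $y_k:=V_kE_k(e)^{1/2}$. Then
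\[
\tau(eQ^2)=\sum_k4^k\|y_k\|_2^2\leq4\sum_k4^k\sum_\sigma\sigma^2\rk_\sigma(y_k).
\]
For $\sigma=2^{j+1}s_k$ with $j\geq0$, \eqref{eq.dist} gives $\rk_\sigma(y_k)\leq2^{-jq_0}t_k$. Since $q_0>2$, these values of $\sigma$ contribute $\lesssim\lambda^2\sum_kt_k$.

It remains to treat $\sigma=2^{-l}s_k$ with $l\geq0$. Let $r:=1+1/(2q_1)$. By (D1), there is $\bar h\geq E_k(e)$, independent of $k$, with $\|\bar h\|_r^r\lesssim\tau(e)$. Put
\[
j:=\lfloor l/q_1\rfloor,\qquad s:=2^{-j}s_k,\qquad e_l:=1_{(4^{-l-1},\infty)}(\bar h),\qquad h_l:=\bar he_l .
\]
Then $\tau(h_l)\lesssim4^{l(r-1)}\tau(e)\lesssim2^j\tau(e)$. Let $y_k=u|y_k|$ be the polar decomposition, $v:=1_{(\sigma,\infty)}(|y_k|)$, and $t:=\tau(v)=\rk_\sigma(y_k)<\infty$. We use \eqref{eq.key} with
\[
x:=E_k(e)^{1/2}v,\qquad z:=uv,\qquad x_0:=e_lx .
\]
We have $\tau(z^*Vx)=\tau(|y_k|v)\geq\sigma t$ and $\|z\|_2^2=t$. Since $xx^*\leq\bar h$, we also have $x_0x_0^*\leq h_l$ and $\|x-x_0\|\leq2^{-l-1}$. As $\rk x\leq t$, it follows that $s\|x-x_0\|_2\leq\frac12\sigma t^{1/2}$. Thus
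\[
\tfrac12\sigma t\leq s|\cP_k|N(s)+s\,t^{1/2}w_s(h_l)^{1/2}.
\]
Regularity gives $|\cP_k|N(s)\leq2^{jq_1}t_k\leq2^lt_k$. Consequently,
\[
4^k\sigma^2\rk_\sigma(y_k)\lesssim\lambda^2\big(2^{-j}t_k+4^{-j}w_{2^{-j}s_k}(h_l)\big).
\]
For fixed $l$, the sum of the right hand side over $k$ is $\lesssim2^{-j}\lambda^2(\sum_kt_k+\tau(e))$. Summing over $l$ proves \eqref{eq.claim}.

Taking $e=1_{(2C_1\lambda^2,\infty)}(Q^2)$ in \eqref{eq.claim} gives $\tau(e)\leq\sum_kt_k$. Therefore,
\[
\|Q\|_q^q\lesssim\sum_\lambda\lambda^q\sum_k|\cP_k|N(2^{-k}\lambda)=\sum_k2^{kq}|\cP_k|\sum_ss^qN(s).\qedhere
\]
\end{proof}

\subsection{Commutators with the Hilbert transform}

Let $\tilde\cM:=L^\infty[0,1]\,\bar\otimes\,\cM$, acting on $L^2([0,1];H)$, with the product trace $\tilde\tau$. We view $\cM$ and $L^\infty[0,1]$ as subalgebras of $\tilde\cM$, and we identify $L^r(\tilde\tau)$ with $L^r([0,1];L^r(\tau))$ for $r<\infty$.

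\begin{lem}[Commutator lemma]\label{lem.comm}
Let $B\colon[0,1]\to\cM$ be a selfadjoint path that is $C^1$ in norm, and define $P_I$ and $E_\cP$ using $\bA:=1\otimes A+B$. Suppose
\[
B^{[1]}(t,u)=\sum_\nu\phi_\nu(t)\psi_\nu(u)\,U_\nu\quad\text{for all }t,u\in[0,1],
\]
where $\phi_\nu,\psi_\nu\in C[0,1]$ have $L^2$-norm at most one, $U_\nu\in\cM$, and $\sum\|U_\nu\|<\infty$. Let $x,z\in E_\cP(\cL^2(\tilde\tau))$ be contractions with $\|\phi_\nu z\|_2\leq\|z\|_2$ and $\|\psi_\nu x\|_2\leq\|x\|_2$ for all $\nu$. If $\tilde U_\nu\in\cM$ and $\|\tilde U_\nu\|\leq\|U_\nu\|$, then
\[
|\tilde\tau(z^*B'x)|\leq\pi|\cP|\sum_\nu\rk(U_\nu-\tilde U_\nu)+\|z\|_2\sum_\nu\|\psi_\nu\tilde U_\nu x\|_2 .
\]
\end{lem}

\begin{proof}
We work in $B(L^2[0,1])\,\bar\otimes\,\cM$ with the trace $\Tr\otimes\tau$. Let $\cH$ be the singular integral with kernel $1/(t-u)$, so that $\|\cH\|\leq\pi$. The commutator $\Gamma:=[B,\cH]$ has kernel $B^{[1]}$. Since $\cH$ commutes with $1\otimes A$, we have
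\[
P_I\Gamma P_I=(\bA-c)P_I\cH P_I-P_I\cH(\bA-c)P_I ,
\]
where $c$ is the center of $I$. Hence $\|P_I\Gamma P_I\|\leq\pi|I|$. For $I\in\cP$, put $x_I:=xP_I=P_Ix$, $z_I:=zP_I=P_Iz$, and $X_I:=z_I^*\Gamma x_I$. Then $\|X_I\|\leq\pi|I|$.

Define $C_\phi\colon H\to L^2([0,1];H)$ by $C_\phi\xi:=\phi\otimes\xi$. Then
\[
X_I=\sum_\nu(z_I^*C_{\phi_\nu})\,U_\nu\,(C_{\bar\psi_\nu}^*x_I).
\]
For $U\in\cM$, we have $\|z_I^*C_\phi\|_2=\|\phi z_I\|_2$ and $\|UC_{\bar\psi}^*x_I\|_2=\|\psi Ux_I\|_2$. So the series converges absolutely in $L^1$, and
\[
(\Tr\otimes\tau)(X_I)=\sum_\nu\tilde\tau(\phi_\nu\psi_\nu z_I^*U_\nu x_I)=\tilde\tau(z_I^*B'x_I).
\]
Replacing each $U_\nu$ by $\tilde U_\nu$ changes $X_I$ by an operator of rank at most $\sum_\nu\rk(U_\nu-\tilde U_\nu)$. By \eqref{eq.ranknorm},
\[
|\tilde\tau(z_I^*B'x_I)|\leq\pi|I|\sum_\nu\rk(U_\nu-\tilde U_\nu)+\sum_\nu\|\phi_\nu z_I\|_2\|\psi_\nu\tilde U_\nu x_I\|_2 .
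\]
Sum over $I$, using the Cauchy--Schwarz inequality and the orthogonality of the $P_I$.
\end{proof}

\begin{lem}[Truncation]\label{lem.trunc}
Let $U\in\cM$, $\psi\in C[0,1]$, $0\leq h\in L^1(\tilde\tau)$, and $\Theta:=\int_0^1|\psi(t)|^2h(t)\,dt$. Suppose $0<r_0<r_1<\cdots\to\infty$ and $r_{j+1}\leq2^{q_1}r_j$. Then there is $\tilde U\in\cM$ such that $\rk(U-\tilde U)\leq2r_0$, $\|\tilde U\|\leq\mu_{r_0}(U)$, and
\[
\|\psi\tilde Ux_0\|_2^2\lesssim\sum_{j\geq0}\mu_{r_j}(U)^2\,r_j\,\mu_{r_j}(\Theta)\quad\text{whenever }x_0x_0^*\leq h .
\]
\end{lem}

\begin{proof}
Take $\tilde U:=U\,1_{[0,\mu_{r_0}(U)]}(|U|)\,1_{[0,\mu_{r_0}(\Theta)]}(\Theta)$. The first two properties are immediate. By \eqref{eq.mu},
\[
\|\psi\tilde Ux_0\|_2^2\leq\|\tilde U\Theta^{1/2}\|_2^2\leq\int_0^\infty\mu_{\max\{u,r_0\}}(U)^2\mu_{\max\{u,r_0\}}(\Theta)\,du .
\]
Now split the integral at $r_1,r_2,\ldots$.
\end{proof}

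\begin{thm}[Carleson bound for lines]\label{thm.line}
Let $V=V^*\in\cM$ satisfy $\tau(|V|^{q-1})<\infty$, and put $\bA(t):=A+tV$. Then, in $(\tilde\cM,\tilde\tau)$, we have $[V]_{\bA,q}^q\lesssim\tau(|V|^{q-1})$.
\end{thm}

\begin{proof}
Assume $V\neq0$. Let $N$ be the regular majorant of $s^{-1}\rk_s(V)$, so that $\sum s^qN(s)\lesssim\tau(|V|^{q-1})$. Put $r(s):=sN(s)$. Then $\mu_{r(s)}(V)\leq s$. For $B(t)=tV$, the expansion in Lemma \ref{lem.comm} has the single term $\phi=\psi=1$, $U=V$. Apply Lemmas \ref{lem.comm} and \ref{lem.trunc} with $r_j=r(2^{-j}s)$. We obtain \eqref{eq.key} with $C_0\lesssim1$ and
\[
w_s(h)=\sum_{j\geq0}4^{-j}\,r(2^{-j}s)\,\mu_{r(2^{-j}s)}(\Theta),\qquad\Theta=\int_0^1h(t)\,dt .
\]
Since $r(s/2)\geq2^{q_0-1}r(s)$ and $q_0>1$, we have $\sum_sw_s(h)\lesssim\tau(\Theta)=\tilde\tau(h)$. After dividing $w_s$ by a constant, Proposition \ref{prop.crit} applies.
\end{proof}

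\subsection{Orbits of flows}

Now fix a continuous trace preserving action $\alpha$ of $\R$ on $\cM$. For nonreal $z$, let $\Pi_z(t):=|\operatorname{Im}z|/(\pi|t-z|^2)$ be the Poisson kernel. The first lemma is an atomic decomposition of a Hankel kernel in the style of Coifman--Rochberg \cite{CR}.

\begin{lem}\label{lem.atoms}
There are numbers $c_\nu>0$, nonreal points $z_\nu$, continuous functions $\phi_\nu,\psi_\nu$ with $|\phi_\nu|^2,|\psi_\nu|^2\leq\Pi_{z_\nu}$, and complex measures $\rho_\nu$ on $[-2,2]$ with $\|\rho_\nu\|\leq1$, indexed by $\nu\geq1$, with the following properties. First, $\sum_\nu c_\nu^\gamma<\infty$ for every $\gamma>\frac12$. Second, every $C^2$ function $B\colon\R\to\cM$ satisfies
\[
B^{[1]}(t,u)=B'(0)+\sum_{\nu\geq1}c_\nu\phi_\nu(t)\psi_\nu(u)\int B''\,d\rho_\nu\quad\text{for all }t,u\in[0,1].
\]
\end{lem}

\begin{proof}
Subtracting an affine function, assume $B(0)=B'(0)=0$. Fix $\zeta\in C_c^\infty(-2,2)$ equal to one near $[-1,1]$. Put $B_1:=\zeta B$ and $\tilde B(x+iy):=(B_1(x)+iyB_1'(x))\zeta(y)$. Then
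\[
\bar\partial\tilde B=\tfrac i2\big(yB_1''(x)\zeta(y)+(B_1(x)+iyB_1'(x))\zeta'(y)\big).
\]
By Taylor's formula, this is $|y|$ times the integral of $B''$ against a measure on $[-2,2]$ that has norm $\lesssim1$ and does not depend on $B$. The Cauchy--Pompeiu formula gives
\[
B^{[1]}(t,u)=-\frac1\pi\int_\C\frac{\bar\partial\tilde B(z)}{(t-z)(u-z)}\,dx\,dy
\]
for $t\neq u$. The integrand is $O(|t-z|^{-1})$, so the formula extends to $t=u$ by continuity.

For $\ell=1,\frac12,\frac14,\ldots$, tile $\{|x|\leq2,\ \ell\leq|y|\leq2\ell\}$ by $8/\ell$ squares $W$ of side $\ell$. If $z_W$ is the center of $W$ and $y_W:=|\operatorname{Im}z_W|$, then $|z-z_W|\leq y_W/2$ on $W$. Hence, on $W$,
\[
\frac1{t-z}=\Big(\frac\pi{y_W}\Big)^{1/2}\sum_{j\geq0}\Big(\frac{z-z_W}{y_W}\Big)^j\phi_{W,j}(t),\qquad\phi_{W,j}(t):=\frac{y_W^{j+1/2}}{\sqrt\pi\,(t-z_W)^{j+1}},
\]
and $|\phi_{W,j}|^2\leq\Pi_{z_W}$. Insert this expansion for both $t$ and $u$, and integrate over $W$. We get the required series, indexed by triples $(W,j,j')$, with $c_\nu=C\ell^22^{-j-j'}$. Finally, $\sum_\ell\ell^{2\gamma-1}<\infty$ when $\gamma>\frac12$.
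\end{proof}

\begin{lem}[Telescoping]\label{lem.telescope}
Let $0\leq h\in L^1(\tau)$, and let $u_k>0$ satisfy $u_{k+1}\geq4u_k$ for $k\in\Z$. Then, uniformly in $z$,
\[
\sum_ku_k\,\mu_{u_k}\Big(\int_\R\Pi_z(t)\,\alpha_{2^kt}(h)\,dt\Big)\lesssim\tau(h).
\]
\end{lem}

\begin{proof}
Put $h_T:=T^{-1}\int_0^T\alpha_t(h)\,dt$ and $F(T,u):=\int_u^\infty\mu_v(h_T)\,dv\leq\tau(h)$. Since $h_{2T}=\frac12(h_T+\alpha_T(h_T))$, \eqref{eq.tail} gives $F(2T,2u)\leq F(T,u)$. Therefore,
\[
\tfrac12u_k\,\mu_{u_k}(h_{2^kT})\leq F(2^kT,\tfrac12u_k)-F(2^kT,u_k)\leq F(2^kT,\tfrac12u_k)-F(2^{k+1}T,\tfrac12u_{k+1}).
\]
Summing gives $\sum_ku_k\mu_{u_k}(h_{2^kT})\leq2\tau(h)$ for every $T>0$.

Next, $\Pi_z\lesssim\sum_{j\geq0}2^{-j}|J_j|^{-1}1_{J_j}$, where $J_j$ is the interval with center $\operatorname{Re}z$ and radius $2^j|\operatorname{Im}z|$. Put $b_j:=2^{-j/2}/4$, so that $\sum b_j\leq1$. By \eqref{eq.mu} and the invariance of $\tau$, the sum in the statement is
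\[
\lesssim\sum_j2^{-j}\sum_ku_k\,\mu_{b_ju_k}(h_{2^k|J_j|})\leq2\tau(h)\sum_j2^{-j}b_j^{-1}\lesssim\tau(h).\qedhere
\]
\end{proof}

\begin{thm}[Carleson bound for orbits]\label{thm.orbit}
Let $q>2$ and $a=a^*\in\cM$. Suppose $t\mapsto\alpha_t(a)$ is $C^2$ in norm, with first and second derivatives $V\in\cL^q(\tau)$ and $Y\in\cL^{q/2}(\tau)$ at $t=0$. Then
\[
[V]_{a,q}^q\lesssim\|V\|_q^q+\|Y\|_{q/2}^{q/2}.
\]
\end{thm}

\begin{proof}
Assume $V\neq0$. Let $N$ be the regular majorant of $\rk_s(V)+|\{u:\bar\mu_u(Y)>s^2\}|$. Since $q/2>1$, Hardy's inequality gives $\sum s^qN(s)\lesssim\|V\|_q^q+\|Y\|_{q/2}^{q/2}$. It remains to verify the hypothesis of Proposition \ref{prop.crit}.

Fix $s$. The formula $\iota(x)(t):=\alpha_{t/s}(x)$ defines a normal trace preserving embedding $\iota\colon\cM\to\tilde\cM$, and $\|\phi\,\iota(x)\|_2=\|\phi\|_{L^2[0,1]}\|x\|_2$. We apply Lemma \ref{lem.comm} with $A=0$ and $B=\iota(a)$ to the elements $\iota(x)$ and $\iota(z)$. Note that $1_I(B)=\iota(1_I(a))$ and
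\[
\tau(z^*Vx)=s\,\tilde\tau(\iota(z)^*B'\iota(x)).
\]
Lemma \ref{lem.atoms} supplies the expansion of $B^{[1]}$, with $U_\nu=c_\nu s^{-2}\int\alpha_{t/s}(Y)\,\rho_\nu(dt)$ for $\nu\geq1$. For the constant term, take $c_0:=2\pi$, $\phi_0=\psi_0:=(2\pi)^{-1/2}$, $z_0:=i$, and $U_0:=c_0V/s$; then $|\psi_0|^2\leq\Pi_{z_0}$ on $[0,1]$. For $\nu\geq1$, we have $\mu(U_\nu)\leq c_\nu s^{-2}\bar\mu(Y)$. So, for all $\nu\geq0$ and all $\sigma$,
\[
\mu_{N(\sigma)}(U_\nu)\leq c_\nu\max\{\sigma/s,(\sigma/s)^2\}.
\]

Since $q_0>2$, we can choose $\theta$ with $\frac1{2q_0}<\theta<\frac14$. Let $\Lambda_\nu$ be the least power of two that is at least $\max\{1,c_\nu^{-\theta}\}$, and put $\kappa_\nu:=c_\nu\Lambda_\nu^2$. Both $\theta q_0$ and $1-2\theta$ exceed $\frac12$, so
\[
\sum_\nu\Lambda_\nu^{-q_0}+\sum_\nu\kappa_\nu\lesssim1 .
\]
Choose $\tilde U_\nu$ by Lemma \ref{lem.trunc}, applied to $\iota(h)$ and $r_j=N(2^{-j}\Lambda_\nu s)$. Then $\mu_{r_j}(U_\nu)\leq2^{-j}\kappa_\nu$ and $\sum_\nu\rk(U_\nu-\tilde U_\nu)\lesssim N(s)$. Moreover,
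\[
\|\psi_\nu\tilde U_\nu\iota(x)\|_2\lesssim\kappa_\nu\big(w_{s,\nu}^{1/2}+\|x-x_0\|_2\big),
\]
where
\[
w_{s,\nu}:=\sum_{j\geq0}4^{-j}N(2^{-j}\Lambda_\nu s)\,\mu_{N(2^{-j}\Lambda_\nu s)}\Big(\int_\R\Pi_{z_\nu}(t)\,\alpha_{t/s}(h)\,dt\Big).
\]
Lemma \ref{lem.comm} and the Cauchy--Schwarz inequality in $\nu$ now give \eqref{eq.key}, with $C_0\lesssim1$ and $w_s(h):=\sum_\nu\kappa_\nu w_{s,\nu}$. For fixed $\nu$ and $j$, Lemma \ref{lem.telescope} applies to $u_k=N(2^{-j-k}\Lambda_\nu)$, again because $q_0>2$. Hence $\sum_sw_s(h)\lesssim\tau(h)$, and we finish by dividing $w_s$ by a constant.
\end{proof}

\section{Multiple operator integrals with unbounded symbols}\label{sec.MOI}

In this section, we prove Theorem \ref{thm.MOI}. Put $q:=np$ and $K:=[V]_{A,q}$; for the upper bound, we may assume $K<\infty$. We write $M$ for the uncentered Hardy--Littlewood maximal operator and $\Lambda I$ for the closed interval concentric with $I$ of length $\Lambda|I|$. In products of operators, a scalar function $\beta$ stands for $\beta(A)$.

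\subsection{The first order}

\begin{proof}[Proof of Theorem \ref{thm.MOI} when $n=1$]
By linearity, mollification, and Theorem \ref{thm.PSS}, it is enough to prove the upper bound for $g\geq0$. The converse will also use only such $g$. Let $f'=g$. Partition a large bounded interval $J$ into consecutive intervals $I_j$, choose $x_j\in I_j$, and write $c\circ X:=\sum_{j,l}c_{jl}P_{I_j}XP_{I_l}$ for a matrix $c$. Put $\psi_{jl}:=f^{[1]}(x_j,x_l)$ for $j\neq l$ and $\psi_{jj}:=0$. By \eqref{eq.MOI},
\begin{equation}\label{eq.disc}
\psi\circ V+\sum_jg(x_j)P_{I_j}VP_{I_j}\longrightarrow P_J\,T^A_{1,g}[V]\,P_J
\end{equation}
in $L^p(\tau)$ as the mesh tends to zero.

Consider a tower whose intervals are unions of cells $I_j$. For $j\neq l$, let $w_{jl}:=2^k$, where $k$ is the last index for which $I_j$ and $I_l$ lie in one interval of $\cP_k$. Put $w_{jl}:=0$ if there is no such index or if $j=l$. Let $V_k^\circ:=V_k-\sum_jP_{I_j}V_kP_{I_j}$, with $V_k^\circ:=0$ beyond the last index. Then $w\circ V=\sum_k2^k(V_k^\circ-V_{k+1}^\circ)$. The terms of this sum are martingale differences for the partitions obtained by completing $\cP_k$ with single cells. Unconditionality, followed by summation of a geometric series, gives
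\begin{equation}\label{eq.w}
\|w\circ V\|_p\approx\E\Big\|\sum_k\e_k2^k(V_k^\circ-V_{k+1}^\circ)\Big\|_p\approx\E\Big\|\sum_k\e_k2^kV_k^\circ\Big\|_p .
\end{equation}

We now use the device of \cite{PS}. Take powers entrywise, with $0^{is}:=0$. The map $X\mapsto w^{is}\circ X$ is a martingale transform, so its norm on $L^p(\tau)$ is $\lesssim1$. If $(u_j)$ is nondecreasing, then the multiplier $1_{j<l}(u_l-u_j)^{is}$ has norm $\lesssim1+|s|$. This is \cite[Lemma 5]{PS} for integers $u_j$, and the general case follows by scaling and rational approximation. Applying it to $u_j=f(x_j)$ and $u_j=x_j$, and taking adjoints for $j>l$, shows that $\psi^{is}$ has norm $\lesssim(1+|s|)^2$. By \cite[Lemma 6]{PS}, there is a function $\gamma$ with all absolute moments finite such that $r=\int\gamma(s)r^{is}\,ds$ for $0<r\leq2$. Using this for $r=\psi_{jl}/w_{jl}$ or for its reciprocal, we get
\begin{equation}\label{eq.ratio}
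\psi\leq2w\implies\|\psi\circ V\|_p\lesssim\|w\circ V\|_p,\qquad w\leq\psi\implies\|w\circ V\|_p\lesssim\|\psi\circ V\|_p .
\end{equation}

For the upper bound, take cells $I_j=[x_j,x_{j+1})$ of equal length. Let $\cP_k$ consist of the components of the union of all $I_j\cup\cdots\cup I_l$ with $j<l$ and $\psi_{jl}>2^k$. Start the tower with $2^k$ smaller than every positive $\psi_{jl}$, and end it when $\cP_k$ is empty. Then $\psi\leq2w$. Also, $\bigcup\cP_k\subseteq\{Mg\geq2^{k-1}\}$, so $\sum_k2^{kp}|\cP_k|\lesssim\|g\|_p^p$. By \eqref{eq.ratio}, \eqref{eq.w}, and \eqref{eq.Kh}, we have $\|\psi\circ V\|_p\lesssim K\|g\|_p$. By \eqref{eq.Carleson}, the diagonal term in \eqref{eq.disc} has norm at most $K(\sum_jg(x_j)^p|I_j|)^{1/p}$. Let the mesh tend to zero, and then let $J\uparrow\R$.

For the converse, let $K'$ be the supremum in the statement. If $g=1$ on $I$, then $P_IT^A_{1,g}[V]P_I=P_IVP_I$. This gives \eqref{eq.Carleson} with constant $K'$ and settles the case $p\leq2$. Let $p>2$, and fix a tower. Choose $0\leq g\in C_c^\infty(\R)$ with $g\geq2^k$ on $\bigcup\cP_k$ for every $k$ and with $\|g\|_p^p\leq\sum_k2^{kp}|\cP_k|+\epsilon$. Use cells that refine the tower, so that $w\leq\psi$. The diagonal part of $\sum_k\e_k2^kV_k$ is $\sum_jc_jP_{I_j}VP_{I_j}$ with $|c_j|\leq2g(x_j)$. Together with \eqref{eq.w} and \eqref{eq.ratio}, this bounds $\E\|\sum_k\e_k2^kV_k\|_p$ by a constant times the norm of the left hand side of \eqref{eq.disc}. Passing to the limit and using \eqref{eq.Kh} gives $K\lesssim K'$.
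\end{proof}

\subsection{Row estimates}

For the rest of Section \ref{sec.MOI}, assume $n\geq2$, so that $q>2$. For $D\geq1$, call $\beta$ a \textbf{$\boldsymbol D$-bump} on an interval $J$ if $\beta$ is supported in $J$, $|\beta|\leq1$, and $\beta$ has Lipschitz constant at most $D/|J|$. Put
\[
\vartheta:=\frac{q-2}{2(q-1)}<\frac12 .
\]

\begin{lem}\label{lem.bump}
If $(\beta_i)$ is a finite family of $D$-bumps on arbitrary intervals, then
\[
\|(\beta_iZ_i)\|_{q,\mathrm{row}}\lesssim D^\vartheta\|(Z_i)\|_{q,\mathrm{row}} .
\]
\end{lem}

\begin{proof}
With exponent $2$, the inequality holds with constant one. By complex interpolation, it suffices to prove it with exponent $2q$ and constant $\lesssim D^{1/2}$.

Let $\beta_i$ be a bump on $J_i$, and choose $\delta_i\in2^\Z$ with $|J_i|/2<D\delta_i\leq|J_i|$. Taking differences of successive dyadic averages, write $\beta_i=\sum_{j\geq0}\beta_{i,j}$. Here $\beta_{i,j}$ is constant on dyadic intervals of length $2^{-j}\delta_i$, is nonzero on $\lesssim2^jD$ of them, and satisfies $|\beta_{i,j}|\leq2^{1-j}$. The operator Cauchy--Schwarz inequality gives
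\[
\beta_{i,j}Z_iZ_i^*\beta_{i,j}^*\lesssim2^{-j}D\sum_{|L|=2^{-j}\delta_i}P_LZ_iZ_i^*P_L ,
\]
where $L$ runs over dyadic intervals. The sums on the right belong to a single monotone family of conditional expectations. By (D2), $\|(\beta_{i,j}Z_i)_i\|_{2q,\mathrm{row}}\lesssim2^{-j/2}D^{1/2}\|(Z_i)\|_{2q,\mathrm{row}}$. Now sum over $j$.
\end{proof}

A finite family $\cS$ of intervals is \textbf{sparse} if there are disjoint measurable sets $G_I\subseteq I$, $I\in\cS$, with $|G_I|\geq|I|/2$.

\begin{lem}[Two-scale estimate]\label{lem.row}
Let $\cS$ be sparse, $b_I>0$, and $\Sigma:=(\sum_Ib_I^q|I|)^{1/q}$. Let $\Lambda,\Lambda'\geq1$ have minimum $\Lambda_-$ and maximum $\Lambda_+$. Suppose $\beta_I$ is a $D$-bump on $\Lambda I$ and $\gamma_I$ is a Borel function with $|\gamma_I|\leq1_{\Lambda'I}$. Then
\[
\|(b_I\beta_IV\gamma_I)_{I\in\cS}\|_{q,\mathrm{row}}\lesssim D^\vartheta\Lambda_-^{1/2}\Lambda_+^{1/q}K\Sigma .
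\]
\end{lem}

\begin{proof}
Cover $\Lambda_-I$ by two adjacent dyadic intervals with common length in $[\Lambda_-|I|,2\Lambda_-|I|)$. By the triangle inequality, we may keep just one of them, $J_I$, for each $I$. We must then estimate the row with entries
\[
Z_I:=b_I\beta_IP_{J_I}V\gamma_I\ \text{ if }\Lambda\leq\Lambda',\qquad Z_I:=b_I\beta_IVP_{J_I}\gamma_I\ \text{ if }\Lambda>\Lambda' .
\]
Put $F:=\sum_Ib_I^21_{J_I}$. For $\phi\geq0$, we have $\int F\phi\lesssim\Lambda_-\sum_Ib_I^2\int_{G_I}M\phi$. Duality and the maximal theorem give $\|F\|_{q/2}\lesssim\Lambda_-\Sigma^2$.

We next cut $F$ into layers. Order $\cS$ so that $|J_I|$ is nonincreasing. Let $F_I$ be the sum of $b_L^2$ over all $L\leq I$ with $J_L\supseteq J_I$. For real $\lambda>0$, put
\[
\cS_\lambda:=\{I:F_I-b_I^2\leq\lambda<F_I\}.
\]
Each $I$ belongs to $\cS_\lambda$ for a set of $\lambda$ of measure $b_I^2$. Since dyadic intervals are nested or disjoint, the intervals $J_I$ with $I\in\cS_\lambda$ are disjoint. They form packings $\mathcal J_\lambda$ that are nested as $\lambda$ increases.

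Let $R:=4\Lambda_+/\Lambda_-$, so that $\Lambda_+I\subseteq RJ_I$. Let $\cP_k$ consist of the components of $\bigcup\{RJ_I:F_I>4^k\}$. These packings are nested, and $|\cP_k|\leq R\,|\{F>4^k\}|$. Put $W_\lambda:=V_k$ for $4^k\leq\lambda<4^{k+1}$. The definition of $K$, applied to increasing finite ranges of $k$, gives
\begin{equation}\label{eq.layers}
\Big\|\int_0^\infty W_\lambda^2\,d\lambda\Big\|_{q/2}^{1/2}\lesssim KR^{1/q}\|F\|_{q/2}^{1/2}\lesssim\Lambda_-^{1/2}\Lambda_+^{1/q}K\Sigma .
\end{equation}
If $I\in\cS_\lambda$, then $V$ may be replaced by $W_\lambda$ in $Z_I$. All the integrands below are step functions of $\lambda$ with finitely many steps.

Suppose $\Lambda\leq\Lambda'$. Lemma \ref{lem.bump} removes the $\beta_I$ at the cost of $D^\vartheta$, and
\[
\sum_Ib_I^2P_{J_I}V|\gamma_I|^2VP_{J_I}\leq\int_0^\infty E_{\mathcal J_\lambda}(W_\lambda^2)\,d\lambda .
\]
We conclude by (D2) and \eqref{eq.layers}. Suppose instead that $\Lambda>\Lambda'$. Then
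\[
\sum_IZ_IZ_I^*\leq\int_0^\infty\sum_{I\in\cS_\lambda}\beta_IW_\lambda P_{J_I}W_\lambda\beta_I^*\,d\lambda .
\]
We remove the $\beta_I$ by Lemma \ref{lem.bump}, use $\sum_{I\in\cS_\lambda}P_{J_I}\leq1$, and conclude by \eqref{eq.layers}.
\end{proof}

\subsection{Higher orders}

The next lemma is a variant of the usual sparse stopping time construction (see, e.g., \cite{Lerner}). It is arranged so that the pieces have both vanishing moments and bounded overlap.

\begin{lem}[Sparse decomposition]\label{lem.sparse}
Let $g\neq0$ be a dyadic step function supported in $I_0=[-2^N,2^N)$. There are a sparse family $\cS$, numbers $a_I>0$, and a decomposition $g=\omega+\sum_{I\in\cS}a_Ig_I$ such that:
\begin{enumerate}[(i)]
\item $g_I$ is supported in $I$ and is orthogonal to the polynomials of degree less than $n$;
\item $\sum_I|g_I|\lesssim1$, $\sum_Ia_I^p|I|\lesssim\|g\|_p^p$, and $|\omega|\lesssim|I_0|^{-1}\|g\|_1\,1_{I_0}$;
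\item no interval of $\cS$ is shorter than the steps of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_I$ be the average of $|g|$ over $I$. Starting from $I_0$, declare the children of $I$ to be its maximal dyadic subintervals $L$ with $a_L>2a_I$. This produces a finite family $\cS$ that satisfies (iii). Let $G_I$ be $I$ minus its children. Then $|G_I|\geq|I|/2$, $|g|\leq2a_I$ on $G_I$, and $a_L\leq4a_I$ for each child $L$. Also, $\sum_Ia_I^p|I|\leq2\|Mg\|_p^p$.

Let $u_I$ be the polynomial of degree less than $n$ for which $\omega_I:=u_I1_{G_I}$ has the same moments of order less than $n$ as $g1_I$. By the Remez inequality,
\[
|I|\sup_I|u_I|^2\lesssim\int_{G_I}|u_I|^2=\int_Ig\,\overline{u_I}\leq|I|a_I\sup_I|u_I| ,
\]
so $|\omega_I|\lesssim a_I$. Put $\omega:=\omega_{I_0}$ and $a_Ig_I:=g1_{G_I}-\omega_I+\sum_L\omega_L$, where $L$ runs over the children of $I$. Then $|g_I|\lesssim1$, and at most two of the $g_I$ are nonzero at any point. The remaining claims are immediate.
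\end{proof}

Fix $\eta\in C_c^\infty(-8,8)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-4,4]$. Put $\chi_0:=\eta^2$ and $\chi_l(x):=\chi_0(2^{-l}x)-\chi_0(2^{1-l}x)$ for $l\geq1$. Then $\sum_l\chi_l=1$, and $\chi_l$ is supported in $\{2^{l+1}\leq|x|\leq2^{l+3}\}$ when $l\geq1$.

\begin{lem}[Separation of variables in the tails]\label{lem.tails}
Let $f$ be smooth and supported in $[-1,1]$, with $\|f^{(n)}\|_\infty\lesssim1$. If $l_0,\ldots,l_n\geq0$ are not all zero, then
\[
f^{[n]}(x_0,\ldots,x_n)\prod_{j=0}^n\chi_{l_j}(x_j)=C\,2^{-(l_0+\cdots+l_n)}\sum_{D=1,2,4,\ldots}\frac1D\int\prod_{j=0}^n\beta_{j,D}(x_j,\sigma)\,\rho_D(d\sigma).
\]
Here $C$ depends only on $n$, each $\rho_D$ is a probability measure, and each $\beta_{j,D}(\cdot,\sigma)$ is a $CD$-bump on $[-2^{l_j+3},2^{l_j+3}]$.
\end{lem}

\begin{proof}
Let $S:=\{j:l_j=0\}$. If $S$ is empty, then the left hand side vanishes. Otherwise, put $k:=|S|-1\leq n-1$. When $|x_j|\geq4$ for all $j\notin S$, the Lagrange formula for divided differences shows that $f^{[n]}(x_0,\ldots,x_n)$ is the $k^{\text{th}}$ divided difference of $y\mapsto f(y)\prod_{j\notin S}(y-x_j)^{-1}$ at the points $x_S=(x_j)_{j\in S}$. For $l\geq1$ and $|y|\leq1$,
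\[
\frac{\chi_l(x)}{y-x}=2^{-l}\sum_{r\geq0}2^{-r}y^r\gamma_{l,r}(x),\qquad\gamma_{l,r}(x):=-2^{l+r}x^{-r-1}\chi_l(x).
\]
We have $|\gamma_{l,r}|\leq2^{-r}$ and $|\gamma_{l,r}'|\lesssim2^{-l}$. So the left hand side in the statement equals
\[
2^{-(l_0+\cdots+l_n)}\sum_{\mathbf r}2^{-|\mathbf r|}F_{\mathbf r}^{[k]}(x_S)\prod_{j\in S}\chi_0(x_j)\prod_{j\notin S}\gamma_{l_j,r_j}(x_j),\qquad F_{\mathbf r}(y):=y^{|\mathbf r|}f(y),
\]
where $\mathbf r=(r_j)_{j\notin S}$. Let $F_{\mathbf r}=\sum_DF_{\mathbf r,D}$ be an inhomogeneous Littlewood--Paley decomposition. Then $\|F_{\mathbf r,D}\|_\infty\lesssim(1+|\mathbf r|)^nD^{-n}$, and the series converges in $C^{n-1}$. By Theorem \ref{thm.Peller}, $F_{\mathbf r,D}^{[k]}$ has a decomposition of mass $\lesssim(1+|\mathbf r|)^nD^{-1}$ whose factors have Lipschitz constants $\lesssim D$. Sum over $\mathbf r$. To obtain probability measures, add an atom on which the factors vanish.
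\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.MOI} when $n\geq2$]
By Theorem \ref{thm.PSS} and uniform approximation, it suffices to treat functions $g*\phi$, where $g$ is a compactly supported dyadic step function and $\phi$ is a standard mollifier whose radius is less than half the step length. Apply Lemma \ref{lem.sparse}. By Theorem \ref{thm.PSS}, the contribution of $\omega*\phi$ tends to zero as $N\to\infty$. Put $b_I:=a_I^{1/n}$ and $\Sigma:=(\sum_Ib_I^q|I|)^{1/q}$, so that $\Sigma^n\lesssim\|g\|_p$. It is enough to show
\begin{equation}\label{eq.goal}
\Big\|\sum_Ia_I\,T^A_{n,g_I*\phi}[V,\ldots,V]\Big\|_p\lesssim(K\Sigma)^n .
\end{equation}

Write $x^I:=(x-c_I)/|I|$, where $c_I$ is the center of $I$. By the vanishing moments, $(g_I*\phi)(x)=f_I^{(n)}(x^I)$ for some $f_I$ as in Lemma \ref{lem.tails}. The symbol of $T^A_{n,g_I*\phi}$ is $f_I^{[n]}(x_0^I,\ldots,x_n^I)$. We split it using the partition of unity $\prod_j\chi_{l_j}(x_j^I)$, indexed by $\mathbf l=(l_0,\ldots,l_n)$. The decompositions in Lemma \ref{lem.tails} have summable masses, so the MOI splits accordingly.

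\emph{The local term $\mathbf l=0$.} Put $\eta_I(x):=\eta(x^I)$ and
\[
Z_{1,I}:=b_I\eta_I^2V\eta_I,\qquad Z_{j,I}:=b_I\eta_IV\eta_I\ \ (1<j<n),\qquad Z_{n,I}:=b_I\eta_IV\eta_I^2 .
\]
Let $(\e_{j,I})$ be independent random signs, and put $G:=\sum_I\e_{1,I}\cdots\e_{n,I}\,g_I*\phi$. The local term is
\[
\sum_IT^A_{n,g_I*\phi}[Z_{1,I},\ldots,Z_{n,I}]=\E\,T^A_{n,G}\Big[\sum_I\e_{1,I}Z_{1,I},\ldots,\sum_I\e_{n,I}Z_{n,I}\Big].
\]
We have $\|G\|_\infty\lesssim1$. By Theorem \ref{thm.PSS} and independence, the norm of this term is $\lesssim\prod_j\E\|\sum_I\e_{j,I}Z_{j,I}\|_q$. Lemma \ref{lem.row} applies to $(Z_{j,I})_I$ and to $(Z_{j,I}^*)_I$. By \eqref{eq.Kh}, the product is therefore $\lesssim(K\Sigma)^n$.

\emph{The tails $\mathbf l\neq0$.} Apply Lemma \ref{lem.tails} to each $f_I$, and pass to the product over $I$ of the probability spaces. The tail indexed by $\mathbf l$ becomes $C2^{-(l_0+\cdots+l_n)}\sum_DD^{-1}\E X_D$, where
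\[
X_D=\sum_Ib_I^n\,\beta_{0,I}V\beta_{1,I}\cdots V\beta_{n,I}
\]
and $\beta_{j,I}$ is a random $CD$-bump on $2^{l_j+4}I$. Redefine $Z_{j,I}:=b_I\beta_{j-1,I}VP_{2^{l_j+4}I}$ for $j<n$, and $Z_{n,I}:=b_I\beta_{n-1,I}V\beta_{n,I}$. Then $X_D=\sum_IZ_{1,I}\cdots Z_{n,I}$ is the product of a row, $n-2$ diagonal matrices, and a column. By H\"older's inequality,
\[
\|X_D\|_p\leq\|(Z_{1,I})\|_{q,\mathrm{row}}\,\|(Z_{n,I}^*)\|_{q,\mathrm{row}}\prod_{1<j<n}\Big(\sum_I\|Z_{j,I}\|_q^q\Big)^{1/q}.
\]
Let $l\geq l'$ be the two largest entries of $\mathbf l$, counted with multiplicity. By Lemma \ref{lem.row}, each of the first two factors is $\lesssim D^\vartheta2^{l'/2}2^{l/q}K\Sigma$. By \eqref{eq.Carleson}, each of the other factors is $\lesssim2^{l/q}K\Sigma$. Thus $\|X_D\|_p\lesssim D^{2\vartheta}2^{l'}2^{l/p}(K\Sigma)^n$. Since $l_0+\cdots+l_n\geq l+l'$, Minkowski's inequality bounds the sum of all the tails by a constant times
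\[
(K\Sigma)^n\sum_{D=1,2,4,\ldots}D^{2\vartheta-1}\sum_{l\geq1}(1+l)^n\,2^{-l(1-1/p)} .
\]
Both series converge, because $\vartheta<\frac12$ and $p>1$. This proves \eqref{eq.goal}.
\end{proof}

\section{Sobolev functions of operators}

\subsection{Spectral averaging for norms}

\begin{proof}[Proof of Theorem \ref{thm.avg}]
First, let $f\in C_c^\infty(\R)$. By \eqref{eq.MOI}, the MOI associated with $\bA(t)=A+tV$ in $\tilde\cM$ is the function $t\mapsto T^{A+tV}_{n,f^{(n)}}[V,\ldots,V]$. So \eqref{eq.der} and Theorems \ref{thm.MOI} and \ref{thm.line} give
\[
\int_0^1\Big\|\frac{d^n}{dt^n}f(A+tV)\Big\|_p^p\,dt\lesssim[V]_{\bA,np}^{np}\|f^{(n)}\|_p^p\lesssim\tau\big(|V|^{np-1}\big)\|f^{(n)}\|_p^p .
\]
Apply this with $A-LV$ and $2LV$ in place of $A$ and $V$. After a change of variables, both sides carry the factor $(2L)^{np-1}$. Hence the same bound holds for the integral over $[-L,L]$, and we let $L\to\infty$.

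For general $f$, choose $f_j\in C_c^\infty(\R)$ converging to $f$ in $W^{n,p}(\R)$, and therefore uniformly. The derivatives $\frac{d^n}{dt^n}f_j(A+tV)$ form a Cauchy sequence in $L^p(\R;L^p(\tau))$. Since $f_j(A+tV)\to f(A+tV)$ in norm, uniformly in $t$, their limit is the weak derivative of $f(A+tV)$.
\end{proof}

\subsection{Composition in noncommutative Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{thm.comp}]
First, suppose that $f\in C_c^\infty(\R)$, $f(0)=0$, and $t\mapsto\alpha_t(a)$ is smooth both in $\cM$ and in $L^p(\tau)$. Let $\delta$ be the derivative in the direction of a unit vector $\xi\in\R^d$. For smooth $x$ and $T>0$,
\[
\delta x=\frac{\alpha_{T\xi}(x)-x}T-\int_0^T\Big(1-\frac tT\Big)\alpha_{t\xi}(\delta^2x)\,dt .
\]
Taking the norm $\bar\mu_u$ and optimizing in $T$ gives Landau's inequality $\bar\mu_u(\delta x)^2\leq4\bar\mu_u(x)\bar\mu_u(\delta^2x)$. By iteration,
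\begin{equation}\label{eq.Landau}
\bar\mu_u(\delta^jx)\lesssim\bar\mu_u(x)^{1-j/m}\,\bar\mu_u(\delta^mx)^{j/m}\quad\text{for }0\leq j\leq m .
\end{equation}
Since $\|a\|\leq1$, Hardy's inequality now gives $\|\delta^ja\|_{mp/j}\lesssim\|\delta^ma\|_p^{j/m}$ for $1\leq j\leq m$. In particular, Theorem \ref{thm.orbit} with $q=mp>2$ yields
\[
[\delta a]_{a,mp}^m\lesssim\|\delta^ma\|_p .
\]

The Dyson expansion of the exponential gives the chain rule
\[
\delta^mf(a)=\sum_{k=1}^m\ \sum_{\substack{j_1+\cdots+j_k=m\\ j_1,\ldots,j_k\geq1}}\frac{m!}{j_1!\cdots j_k!}\,T^a_{k,f^{(k)}}[\delta^{j_1}a,\ldots,\delta^{j_k}a].
\]
For $k<m$, apply Theorem \ref{thm.PSS} with exponents $mp/j_1,\ldots,mp/j_k$. Each such term has norm $\lesssim\|f^{(k)}\|_\infty\|\delta^ma\|_p$, and $\|f^{(k)}\|_\infty\lesssim\|f\|_{W^{m,p}(\R)}$. For $k=m$, Theorem \ref{thm.MOI} gives
\[
\big\|T^a_{m,f^{(m)}}[\delta a,\ldots,\delta a]\big\|_p\lesssim\|f^{(m)}\|_p\,[\delta a]_{a,mp}^m\lesssim\|f^{(m)}\|_p\|\delta^ma\|_p .
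\]
Also, $\|f(a)\|_p\leq\|f'\|_\infty\|a\|_p$. The intermediate derivatives of $f(a)$ are controlled by \eqref{eq.Landau}, and mixed derivatives are linear combinations of directional ones. Thus
\begin{equation}\label{eq.Moser}
\|f(a)\|_{W^{m,p}(\alpha)}\lesssim\|f\|_{W^{m,p}(\R)}\|a\|_{W^{m,p}(\alpha)} .
\end{equation}

For general $a$, use the mollifications $a_\epsilon:=\int\phi_\epsilon(t)\alpha_t(a)\,dt$. They are smooth selfadjoint contractions that converge to $a$ in $W^{m,p}(\alpha)$. By Duhamel's formula, $f(a_\epsilon)\to f(a)$ in $L^p(\tau)$. Since $L^p(\tau)$ is reflexive and the partial derivatives are closed operators, \eqref{eq.Moser} passes to the limit. Finally, extend a given $f\in W^{m,p}(-1,1)$ to $\R$ with comparable norm, and approximate it in $W^{m,p}(\R)$ by functions $f_j\in C_c^\infty(\R)$ with $f_j(0)=0$. By \eqref{eq.Moser}, the sequence $f_j(a)$ converges in $W^{m,p}(\alpha)$. Its limit is $f(a)$, because $f_j\to f$ uniformly.
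\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.torus}]
Constants belong to $W^{m,p}(\mathbb T^d_\theta)$, so sufficiency follows from Theorem \ref{thm.comp} by rescaling. For necessity, let $U$ be one of the generating unitaries of $\mathbb T^d_\theta$. Its spectral distribution is Haar measure, and the action rotates it. Hence, for continuous $v$, we have $v(U)\in W^{m,p}(\mathbb T^d_\theta)$ if and only if $v\in W^{m,p}(\mathbb T)$. Given $R>0$, choose a real $u\in C^\infty(\mathbb T)$ with $u(e^{it})=Rt$ for $|t|\leq1$. If $f(u(U))\in W^{m,p}(\mathbb T^d_\theta)$, then $f\circ u\in W^{m,p}(\mathbb T)$, and so $f\in W^{m,p}(-R,R)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Functions of operators under perturbations of class $S_p$}, J. Funct. Anal. \textbf{258} (2010).
\bibitem{ACDS} N. A. Azamov, A. L. Carey, P. G. Dodds, and F. A. Sukochev, \emph{Operator integrals, spectral shift, and spectral flow}, Canad. J. Math. \textbf{61} (2009).
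\bibitem{BS} M. S. Birman and M. Z. Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. \textbf{3} (1975).
\bibitem{Bourdaud} G. Bourdaud, \emph{Le calcul fonctionnel dans les espaces de Sobolev}, Invent. Math. \textbf{104} (1991).
\bibitem{CCGP} A. Chattopadhyay, C. Coine, S. Giri, and C. Pradhan, \emph{Noncommutative $L_p$-differentiability and trace formulae}, arXiv:2602.10694.
\bibitem{CH} D. Chen and G. Hong, \emph{The nonlinear estimates on quantum Besov spaces}, arXiv:2601.11934.
\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque \textbf{77} (1980).
\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986).
\bibitem{FP} R. L. Frank and A. Pushnitski, \emph{Kato smoothness and functions of perturbed self-adjoint operators}, Adv. Math. \textbf{351} (2019).
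\bibitem{Junge} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549} (2002).
\bibitem{Lerner} A. K. Lerner, \emph{A simple proof of the $A_2$ conjecture}, Int. Math. Res. Not. (2013).
\bibitem{McD} E. McDonald, \emph{Nonlinear partial differential equations on noncommutative Euclidean spaces}, J. Evol. Equ. \textbf{24} (2024).
\bibitem{Nik} E. A. Nikitopoulos, \emph{Multiple operator integrals in non-separable von Neumann algebras}, arXiv:2107.03687.
\bibitem{Peller} V. V. Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. \textbf{233} (2006).
\bibitem{PX97} G. Pisier and Q. Xu, \emph{Non-commutative martingale inequalities}, Comm. Math. Phys. \textbf{189} (1997).
\bibitem{PX03} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.
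\bibitem{PSS} D. Potapov, A. Skripka, and F. Sukochev, \emph{Spectral shift function of higher order}, Invent. Math. \textbf{193} (2013).
\bibitem{PS} D. Potapov and F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. \textbf{207} (2011).
\bibitem{XXY} X. Xiong, Q. Xu, and Z. Yin, \emph{Sobolev, Besov and Triebel--Lizorkin spaces on quantum tori}, Mem. Amer. Math. Soc. \textbf{252} (2018).
\end{thebibliography}

\end{document}
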